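# Learnability and Unique Characterisability of Branching Temporal Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which temporal instance queries can be learned in polynomial time when their shape is unrestricted. Earlier polynomial-time algorithms handle path queries with no temporal operator inside a description logic constructor. We show that all queries built from the constructors of $\mathcal{EL}$ and the strict and non-strict 'eventually', nested in any way, are polynomial-time learnable with membership and equivalence queries, although they have no polynomial unique characterisations. We then show that adding any one of 'next', 'until' or inverse roles makes them as hard to learn as arbitrary Boolean formulas, which cannot be learned efficiently if factoring is intractable. Finally, we prove that queries combining 'next', strict 'eventually' and $\mathcal{ELI}$ are uniquely characterisable, answering a question of Fortin et al. (2022). For every set of these temporal operators, this classifies the unrestricted one- and two-dimensional query languages by characterisability, polynomial characterisability and polynomial-time learnability.

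## 1 Introduction

A user who cannot write a query may still be able to recognise its answers. Angluin's (1988) exact learning turns this ability into a protocol. In a *membership query*, the learner asks for the label of an example. In an *equivalence query*, it proposes a hypothesis and receives a counterexample if the hypothesis is wrong.

Fortin et al. (2022) brought this framework to temporal data. Their queries combine the description logics $\mathcal{EL}$ and $\mathcal{ELI}$ with the operators $\bigcirc$ (next), $\Diamond$ (later), $\Diamond_r$ (now or later) and $\mathsf U$ (until). They obtained polynomial-time learning algorithms for $\mathsf U$-free *path* queries with no temporal operator in the scope of $\exists P$. They also showed that temporal branching, as in $\Diamond A\land\Diamond B$, and temporal operators under $\exists P$ can each force exponentially many examples in a unique characterisation. The classification of these languages by characterisability and learnability was left open.

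The obstacle is that, over linear time, conjunction hides disjunction. The query $\Diamond(A\land\Diamond A)\land\Diamond B$ entails
$$\Diamond(A\land\Diamond B)\lor\Diamond(B\land\Diamond A)$$
but neither disjunct. It therefore has no canonical data instance, and the usual learning algorithms for conjunctive queries depend on such instances.

Our first main result is that equivalence queries overcome this obstacle. The whole language generated by $\land$, $\exists P$, $\Diamond$ and $\Diamond_r$ is learnable in polynomial time, with no bound on branching or nesting and no safety condition. The hypotheses belong to the same language, and the size of the target need not be known.

Our second main result is that none of the other constructors can be added. Queries with $\land$, $\bigcirc$ and $\Diamond$ over a *single atom* are as hard to learn as arbitrary Boolean formulas. So are queries with inverse roles and either of the two diamonds. This holds for any efficiently evaluable representation of hypotheses.

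Together with two positive results on inverse roles, these theorems give the classification in Theorem 3.

## 2 Related Work

The closest results are the learning algorithm of Fortin et al. (2022, Theorem 33) and its extension to ontologies by Jung et al. (2024), both for path queries. Ten Cate et al. (2026) classify the fragments of propositional LTL that have finite characterisations. Active learners for full LTL use SAT solving or enumeration and have no polynomial time bound (Camacho and McIlraith 2019; Roy and Huang 2026).

Atemporal queries are usually learned by generalising a positive example through products or frontiers (ten Cate, Dalmau, and Kolaitis 2013; ten Cate and Dalmau 2022; Funk, Jung, and Lutz 2022). We instead enlarge negative examples, as in the dual of Angluin's (1988) algorithm for monotone DNF. Our measure of progress is in the spirit of her $L^*$ algorithm (Angluin 1987).

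The patterns of Section 5 are instances of the products used to represent downward-closed languages (Abdulla et al. 2004), and their test words adapt Lemma 21 of Fortin et al. (2022). Aristote (2025) and Mousawi, San Pietro, and Zilles (2026) study the learning of upward-closed languages given by automata or generating words. These representations can be exponentially larger than a conjunction of $\Diamond$-queries.

Jung et al. (2025) proved that containment of queries with $\land$, $\bigcirc$ and $\Diamond$ is coNP-complete. Hard containment does not in itself prevent learning, as conjunctive queries show. Our lower bounds use reductions of the kind introduced by Angluin and Kharitonov (1995), which must also simulate every membership query. The idea of obtaining disjunction by sliding a pattern along padded data occurs in work on XPath containment (Miklau and Suciu 2004).

## 3 Preliminaries

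A *signature* $\Sigma$ is a finite set of unary predicates (*atoms*) and binary predicates (*roles*). A *data instance* $\mathcal D=\mathcal A_0\dots\mathcal A_m$ is a sequence of sets of facts $A(a)$, $P(a,b)$ over a finite set of individuals, with $\mathcal A_\ell=\emptyset$ for $\ell>m$. Its size counts facts, individuals and moments. A *point* is a triple $(\mathcal D,a,\ell)$; when listing the points of $\mathcal D$, we take $\ell\le m+1$. An *example* is a point with $\ell=0$. We put $\mathcal A_\Sigma=\{A(a),P(a,a)\mid A,P\in\Sigma\}$.

Queries are built from $\top$ and atoms using $\land$, $\exists P$, $\exists P^-$ and temporal operators. At a point $(\mathcal D,a,\ell)$:

- $A$ holds if $A(a)\in\mathcal A_\ell$;
- $\exists P.\varphi$ holds if $\varphi$ holds at some $(\mathcal D,b,\ell)$ with $P(a,b)\in\mathcal A_\ell$, and similarly for $\exists P^-$ with $P(b,a)$;
- $\bigcirc\varphi$, $\Diamond\varphi$ and $\Diamond_r\varphi$ hold if $\varphi$ holds for $a$ at $\ell+1$, at some $\ell'>\ell$, and at some $\ell'\ge\ell$, respectively;
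- $\varphi\,\mathsf U\,\psi$ holds if $\psi$ holds for $a$ at some $\ell'>\ell$ and $\varphi$ holds strictly in between.

We admit $\bot$ only as a left argument of $\mathsf U$, so all queries are satisfiable. Note that
$$\Diamond\varphi\equiv\bigcirc\Diamond_r\varphi\equiv\top\,\mathsf U\,\varphi,\qquad \bigcirc\varphi\equiv\bot\,\mathsf U\,\varphi. \tag{1}$$

Let $\Phi\subseteq\{\bigcirc,\Diamond,\Diamond_r,\mathsf U\}$. The class $\mathcal Q[\Phi]\otimes\mathcal{ELI}$ consists of all queries with temporal operators from $\Phi$, and $\mathcal Q[\Phi]\otimes\mathcal{EL}$ of those without $\exists P^-$. Their subclasses $\mathcal Q[\Phi](\mathcal{ELI})$ and $\mathcal Q[\Phi](\mathcal{EL})$ allow no temporal operator in the scope of $\exists$. Queries in $\mathcal Q[\Phi]$ have no roles, so their examples are just sequences of sets of atoms. We call these five classes the *$\Phi$-classes*.

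A $\mathsf U$-free query is a tree whose nodes carry atoms and whose edges carry roles, inverse roles or temporal operators. It holds at a point iff it has a *match* there, that is, a map from nodes to points respecting all labels. We assume that no leaf without atoms is entered by a temporal edge, since such leaves can be deleted. The subscript in $\mathcal Q_p$ means that every node has at most one temporal child.

## 4 Characterisability and Learnability

A finite set of labelled examples *uniquely characterises* $q$ within $\mathcal Q$ if, up to equivalence, $q$ is the only query in $\mathcal Q$ consistent with it. The class $\mathcal Q$ is *uniquely characterisable* if each of its queries has such a set, and *polynomially characterisable* if these sets have polynomial size.

A learner knows $\mathcal Q$ and the signature $\Sigma$ of the target $q$, and its hypotheses must be in $\mathcal Q$. It runs in *polynomial time* if the time used is always bounded by a polynomial in $|q|$, $|\Sigma|$ and the size of the largest counterexample so far. The following variation on Example 17 of Fortin et al. (2022) shows why equivalence queries are needed.

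**Example 1.** Fix $o\in\{\Diamond,\Diamond_r\}$ and write $[B_1\dots B_m]$ for $o(B_1\land o(B_2\land\dots\land oB_m))$. For $n\ge3$, let $s_i$ consist of $4n$ repetitions of $A_1\dots A_n$ with $A_i$ left out, and let $q_n=\bigwedge_i[s_i]$. For no permutation $\pi$ of $A_1\dots A_n$ does $q_n$ entail $[\pi]$. However, each positive example for $q_n$ falsifies at most one $[\pi]$ (see Appendix A). Thus $n!$ examples, or membership queries, are needed to distinguish $q_n$ from all $q_n\land[\pi]$.

Call $\mathcal Q$ *formula-hard* if every Boolean formula $F$ of size at most $s$ in $k$ variables can be assigned a query $q_F\in\mathcal Q$, over a fixed signature and of size polynomial in $k+s$, such that the following can be done in polynomial time knowing $k$ and $s$ but not $F$:

- **(h1)** given $x\in\{0,1\}^k$, construct an example that is positive for $q_F$ iff $F(x)=1$;
- **(h2)** given any example, decide whether it is positive for $q_F$, asking for at most one value of $F$.

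A *predictor* uses random labelled examples and membership queries to predict, with small error, the label of a fresh example from the same unknown distribution. Angluin and Kharitonov (1995) proved that Boolean formulas have no polynomial-time predictor if any one of three problems is intractable: factoring Blum integers, inverting RSA, or deciding quadratic residuosity.

**Lemma 2.** *Under any of these assumptions, a formula-hard class has no polynomial-time predictor. Nor is it polynomial-time learnable with membership and equivalence queries, even with arbitrary polynomial-time evaluable hypotheses.*

*Proof.* A predictor for $q_F$ gives one for $F$: translate the random examples by (h1) and answer the membership queries by (h2). An exact learner gives a predictor by replacing equivalence queries with sampling (Angluin 1988). ∎

**Theorem 3.** *Let $\Phi\subseteq\{\bigcirc,\Diamond,\Diamond_r,\mathsf U\}$ and let $\mathcal Q$ be a $\Phi$-class.*

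*(i) $\mathcal Q$ is uniquely characterisable iff $\Phi\subseteq\{\bigcirc,\Diamond\}$.*

*(ii) $\mathcal Q$ is polynomially characterisable iff it is polynomial-time learnable with membership queries iff $\Phi\subseteq\{\bigcirc\}$.*

*(iii) $\mathcal Q$ is polynomial-time learnable with membership and equivalence queries if $\Phi\subseteq\{\bigcirc\}$, or if $\Phi\subseteq\{\Diamond,\Diamond_r\}$ and $\mathcal Q$ is not $\mathcal Q[\Phi]\otimes\mathcal{ELI}$. In every other case, $\mathcal Q$ is formula-hard.*

*Proof.* The positive claims are Theorems 4 and 14. The negative part of (i) is due to Fortin et al. (2022, Sections 1 and 4): $\Diamond_r(A\land B)$ has no finite characterisation within $\mathcal Q[\Diamond_r]$, and $\bot\,\mathsf U\,A$ has none within $\mathcal Q[\mathsf U]$. In view of (1), the negative part of (ii) follows from Example 1, and that of (iii) from Theorems 12 and 13. ∎

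## 5 Polynomial Learnability in $\mathcal Q[\Diamond,\Diamond_r]\otimes\mathcal{EL}$

**Theorem 4.** *For $\Phi\subseteq\{\Diamond,\Diamond_r\}$, the classes $\mathcal Q[\Phi]$, $\mathcal Q[\Phi](\mathcal{EL})$, $\mathcal Q[\Phi](\mathcal{ELI})$ and $\mathcal Q[\Phi]\otimes\mathcal{EL}$ are polynomial-time learnable with membership queries and $O(|q|^3)$ equivalence queries.*

The learner turns a negative example into a context with a hole, which serves as an oracle for some subqueries of the target. A context may turn out to mix different subqueries, and repairing it recursively would multiply the cost at every level of nesting. We avoid this by using one pool of examples for all levels, and by ensuring that different contexts represent disjoint parts of the target.

We first treat a target $q\in\mathcal Q[\Diamond,\Diamond_r]\otimes\mathcal{EL}$. We eliminate atoms by reading $A$ as $\exists P_A.\top$ for a fresh role $P_A$. Accordingly, $A(a)$ becomes $P_A(a,a)$ in counterexamples, and $P_A(a,b)$ becomes $A(a)$ in membership queries. For now, assume that the learner knows a bound $n$ on the number of nodes of $q$.

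**Words.** A *letter* is a finite set of pairs $(P,y)$, where $y$ is a point or a previously constructed word. A *word* is a finite sequence of letters, implicitly followed by copies of the empty letter $\mathbf 0$. The query $\exists P.\varphi$ holds at a position whose letter contains some $(P,y)$ with $y\models\varphi$. A word satisfies a query if its first position does.

A point $(\mathcal D,a,\ell)$ satisfies the same queries as *its word* $X_\ell\dots X_{m+1}$, where $X_t=\{(P,(\mathcal D,b,t))\mid P(a,b)\in\mathcal A_t\}$. Conversely, words can be used in membership queries:

**Lemma 5.** *Let $w_1,\dots,w_r$ be words referring only to earlier words and to points of given instances. One can construct in polynomial time an example that satisfies the same queries without inverse roles as $w_r$.*

*Proof.* Let $M$ bound the total length of the words and instances. For $|t|\le M$, take a disjoint copy of each instance shifted in time by $t$, drop the negative moments, and call $b^t$ the copy of $b$. Add individuals $w_j^t$ for $0\le t\le\sum_{i>j}|w_i|$.

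If position $s$ of $w_j$ contains $(P,w_i)$, add $P(w_j^t,w_i^{t+s})$ at time $t+s$. If it contains $(P,(\mathcal D,b,\ell))$, add $P(w_j^t,b^{t+s-\ell})$ at that time. Queries follow roles and time only forwards, so by induction $w_j^t$ at time $t$ satisfies the same queries as $w_j$. ∎

The point $u=(\mathcal A_\Sigma^n,a,0)$ satisfies every subquery of $q$. Its first letter is $\mathbf 1=\{(P,u)\mid P\in\Sigma\}$.

**Branches.** For a node $v$, let $q_v$ be the subquery rooted at $v$. The *test* $\lambda_v$ is the conjunction of the queries $\exists P.q_{v'}$ over the role children $v'$ of $v$. Its truth depends only on the current letter.

A *head* is the root or a node entered by a role edge. A *branch* of a head $v$ is a maximal path $v,v_1,\dots,v_m$, $m\ge1$, of temporal edges $o_1,\dots,o_m$. We identify it with the query
$$\beta=o_1(\lambda_{v_1}\land o_2(\lambda_{v_2}\land\dots\land o_m\lambda_{v_m})).$$
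By our convention on leaves, $\mathbf 0\not\models\lambda_{v_m}$.

If $\varphi$ and $\psi$ are conjunctions of queries starting with diamonds, then $o(\lambda\land\varphi\land\psi)\equiv o(\lambda\land\varphi)\land o(\lambda\land\psi)$, as the earlier of two witnesses serves for both (cf. Fortin et al. 2022, Lemma 16). Hence, for a head $v$, the query $q_v$ is equivalent to the conjunction of $\lambda_v$ and the branches of $v$.

**Patterns.** Fix a finite set $\mathcal L$ of letters containing $\mathbf 0$ and $\mathbf 1$, and let $\Gamma_v=\{X\in\mathcal L\mid X\not\models\lambda_v\}$.

A *pattern* is a sequence $E=e_1\dots e_k$ whose entries are non-empty subsets of $\mathcal L$ or the symbol $\bullet$. Its language $L(E)$ consists of the words $w_1\dots w_k$ over $\mathcal L$ with $w_i\in e_i^*$ if $e_i$ is a set, and $|w_i|\le1$ if $e_i=\bullet$.

An *embedding* of $E$ into $E'$ is a non-decreasing map on positions that sends sets to supersets and sends the $\bullet$ entries injectively to $\bullet$ entries. If one exists, then $L(E)\subseteq L(E')$.

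The word $\hat E$ is obtained by replacing each $\bullet$ by $\mathbf 1$ and each set by $4n$ *rounds*, each round listing all of its letters. The pattern $E_\beta$ of a branch is obtained from $\Gamma_{v_1}\dots\Gamma_{v_m}$ by inserting $\bullet$ before $\Gamma_{v_i}$ whenever $o_i=\Diamond$ and then deleting the empty sets.

**Example 6.** The branch $\Diamond_r(A\land\Diamond_r(A\land B\land\Diamond C))$ has the pattern $\Gamma_A\,\Gamma_{A\land B}\bullet\Gamma_C$, with the sets indexed by their tests. Since $\Gamma_A\subseteq\Gamma_{A\land B}$, the first entry does not affect the language. The learner can only hope to find the other three.

**Lemma 7.** *(i) A word over $\mathcal L$ falsifies $\beta$ iff it is in $L(E_\beta)$.*

*(ii) $\hat E$ falsifies $\beta$ iff $E$ embeds into $E_\beta$.*

*Proof.* (i) The words falsifying $\Diamond_r\lambda_{v_m}$ are those in $\Gamma_{v_m}^*$, because $\mathbf 0\in\Gamma_{v_m}$. Suppose $\beta'$ starts with a diamond and is falsified exactly by the words in $K$, which include the empty word. Then $K$ is closed under suffixes, so every word in $\Gamma_v^*K$ falsifies $\Diamond_r(\lambda_v\land\beta')$. Conversely, if a word falsifies this query, removing its longest prefix in $\Gamma_v^*$ leaves a word in $K$. Replacing $\Diamond_r$ by $\Diamond$ skips the first letter, which accounts for $\bullet$. Induction completes the argument, which uses no property of the tests except $\mathbf 0\not\models\lambda_{v_m}$.

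(ii) An embedding gives $\hat E\in L(E_\beta)$. Conversely, factorise $\hat E$ according to $E_\beta$. No $\Gamma_v$ contains $\mathbf 1$, so each $\mathbf 1$ is a $\bullet$-factor. Of the $4n$ rounds of a set entry, fewer than $2n$ cross a boundary between factors and fewer than $n$ are $\bullet$-factors. So one round lies inside a factor belonging to a set. Mapping each entry to the factor just found gives an embedding. ∎

A *head oracle* for a set $H$ of heads tells whether a word or point satisfies all $q_v$, $v\in H$. A *test oracle* for a set $V$ of nodes tells whether a letter satisfies all $\lambda_v$, $v\in V$.

Fix $H\neq\emptyset$ such that all $\Gamma_v$, $v\in H$, equal one set $\Gamma_0$. A *witness* for $E$ is an embedding into $E_\beta$ for some branch $\beta$ of a head in $H$. Call $E$ *admissible* if it has a witness and its first entry is $\bullet$ or a set not contained in $\Gamma_0$. Under the latter condition, we start $\hat E$ with a letter outside $\Gamma_0$. By Lemma 7, $E$ then has a witness iff the head oracle rejects $\hat E$.

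An admissible $E=e_1\dots e_k$ is *tight* if every witness $f\colon E\to E_\beta$ satisfies the following:

- **(t1)** $f$ is injective, and each entry equals its image;
- **(t2)** some embedding $g$ of $E_\beta$ into $\Gamma_0e_1\dots e_k$, with positions $0,\dots,k$, has $g(f(i))=i$ for all $i$.

**Lemma 8.** *Given $\Gamma_0$, a head oracle for $H$, and a rejected word $w$ over $\mathcal L$ with first letter outside $\Gamma_0$, one can compute in polynomial time a tight $E$ with $w\in L(E)$.*

*Proof.* Process the letters $X$ of $w$ in turn, replacing each by $\mathbf 1$ or by $X^{4n}$ so that the word is still rejected. By Lemma 7 (i), one of the two choices works. The result is $\hat E$ for an admissible $E$ with $w\in L(E)$.

Now apply the following rules for as long as they yield admissible patterns, always preferring (a):

- (a) replace two adjacent sets by their union;
- (b) add a new letter to a set;
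- (c) insert $\bullet$;
- (d) for $0\le i\le k$, $X\notin e_i$ and $Y\notin e_{i+1}$, insert $\{X\}\{Y\}$ after position $i$.

In (d), we put $e_0=\Gamma_0$ and $e_{k+1}=\emptyset$, and read $\bullet$ as $\emptyset$. Each rule embeds the old pattern into the new one, so $w\in L(E)$ is preserved.

When (a) is not applicable, every witness is injective. The *weight* of $E$, which is the number of $\bullet$ entries plus the total size of the sets, is then at most $n(|\mathcal L|+1)$.

Let $E$ and $E'$ be consecutive patterns to which (a) is not applicable. The embedding $E\to E'$ is injective, since its composition with a witness for $E'$ is. So the weight increases unless this embedding is the identity and $E'=E$. That is impossible after (b) or (c). After (d), it would require $\{X\}$ to have merged into $e_{i+1}$, because $X\notin e_i$. But then $\{Y\}$ has merged into $e_{i+1}$ too, contrary to $Y\notin e_{i+1}$. Hence the process stops in polynomial time.

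Let $f$ be a witness for the final $E$. Rules (a) and (b) give (t1). By (c), every $\bullet$ of $E_\beta$ is in the range of $f$.

For $0\le i\le k$, consider the sets of $E_\beta$ strictly between $f(i)$ and $f(i+1)$, where $f(0)$ and $f(k+1)$ lie just outside the two ends. Let $\Delta$ be the first of them, if any, that is not contained in $e_i$. Then $\Delta$ and all later sets in this gap are contained in $e_{i+1}$, for otherwise (d) would apply. Let $g$ send these sets to $i+1$ and the other sets in the gap to $i$. As the sets are non-empty, none is sent to a $\bullet$ or to $k+1$. This gives (t2). ∎

For a tight $E$ and a set entry $e_i$, let $V(E,i)$ consist of the nodes $v$ such that some witness maps $i$ to the entry contributed by $v$. This set is non-empty, and its members have $\Gamma_v=e_i$.

**Lemma 9.** *Let $E$ and $E'$ be tight.*

*(i) A test oracle for $V(E,i)$ can be simulated by one call to the head oracle.*

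*(ii) If $V(E,i)\cap V(E',j)\ne\emptyset$, then $e_1\dots e_i=e'_1\dots e'_j$.*

*Proof.* (i) Given any letter $Z$, add it to $\mathcal L$ and to $e_i$. The new pattern has a witness iff $Z\not\models\lambda_v$ for some $v\in V(E,i)$. Submit its word, starting with the same letter as $\hat E$, and apply Lemma 7 (ii).

(ii) Let $f\colon E\to E_\beta$ and $f'\colon E'\to E_{\beta'}$ map $i$ and $j$ to the entry of the same node. Both branches pass through this node, so $E_\beta$ and $E_{\beta'}$ coincide up to position $f(i)=f'(j)$.

Take $g$ from (t2) for $f$. Then $g\circ f'$ embeds $e'_1\dots e'_j$ into $\Gamma_0e_1\dots e_i$. It avoids position $0$, as $E'$ is admissible. It is also injective: otherwise $f\circ g\circ f'$ on the first $j$ positions, together with $f'$ on the rest, would be a non-injective witness for $E'$.

By symmetry, each of the two prefixes embeds injectively into the other. So they are equal. ∎

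*Proof of Theorem 4.* The learner works in *phases*. During a phase it has a fixed *pool* $S$ of points, initially those of $\mathcal A_\Sigma^n$. Let $\mathcal L_0$ be the set of their first letters. It contains $\mathbf 0$ and $\mathbf 1$.

For $\varphi,\psi$ among the at most $2n$ queries $q_v$ and $\lambda_v$, write $\varphi\sqsubseteq\psi$ if every point of $S$ satisfying $\varphi$ satisfies $\psi$. Call a counterexample *regular* if adding all points of its instance to $S$ would leave $\sqsubseteq$ unchanged. These notions are used only in the analysis.

The hypothesis $h$ is a growing tree. Write $h_z$ and $\mu_z$ for the subquery and the test at its node $z$. Some nodes are *auxiliary* and have test $\top$. Every other node $z$ has a test oracle for a set $V_z$ of target nodes, and also a head oracle for $V_z$ if $z$ is a head. While the counterexamples are regular, we maintain two invariants:

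- **(i1)** The sets $V_z$ are non-empty and pairwise disjoint. If $z'$ is a $P$-child of $z$, then $V_{z'}$ consists of $P$-children of nodes in $V_z$. If $z'$ lies on a branch below the head $z$, then $V_{z'}$ consists of nodes on branches below heads in $V_z$.
- **(i2)** The tests $\lambda_v$, $v\in V_z$, agree on $S$. If $z$ is a head, so do the queries $q_v$, $v\in V_z$.

Each head $z$ stores patterns over $\mathcal L_0$ that are tight for $H=V_z$. The nodes on its branches are the non-empty prefixes of these patterns, arranged as a prefix tree. A prefix ending in $\bullet$ is an auxiliary node entered by a $\Diamond$-edge. Any other prefix is entered by a $\Diamond_r$-edge.

A phase starts with $h=\top$, whose only node represents the root of $q$. Its head oracle is the membership oracle. At any head, the test oracle on a letter $Y$ calls the head oracle on $Y\mathbf 1^n$.

Suppose the equivalence query for $h$ returns a regular counterexample with instance $\mathcal D$. Then (i2) also holds on the points of $\mathcal D$. On all of these points, compare every head oracle with $h_z$ and every test oracle with $\mu_z$. There is a discrepancy at the head oracle of the root.

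Choose a lowest discrepancy, at a node $z$ and a point $x$. Here the head oracle of $z$ lies above the test oracles of $z$ and of the nodes on its branches, and the test oracle of a node lies above the head oracles of its role children.

*Case 1: the discrepancy is at a test oracle.* Let $X$ be the first letter of $x$. For each $P$-child $z'$ of $z$ and each $v\in V_{z'}$, the queries $h_{z'}$ and $q_v$ agree on $\mathcal D$. So $\exists P.h_{z'}$ and $\exists P.q_v$ agree on $X$, and acceptance of $X$ would imply $X\models\mu_z$. Thus $X$ is rejected and satisfies $\mu_z$. In particular, it satisfies all these conjuncts $\exists P.q_v$.

Try the pairs $(P,y)$ with $P\in\Sigma$ and
$$y\in S\cup\{Y\mathbf 1^n\mid Y\in\mathcal L_0\} \tag{2}$$
one after another, adding each to $X$ if the letter stays rejected. Call the result $X^*$. Let $H$ consist of those role children of nodes in $V_z$ whose conjunct is false on $X^*$. Then $H$ is non-empty and disjoint from the sets $V_{z'}$ above.

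By monotonicity, each tried pair satisfies none of the conjuncts of $H$ if it is in $X^*$, and all of them otherwise. Taking $y=u$ shows that all nodes of $H$ are entered by the same role, namely the unique $P$ with $(P,u)\notin X^*$. The other pairs give (i2) for $H$.

Add to $z$ a $P$-child representing $H$. Its head oracle on $y$ calls the test oracle of $z$ on $X^*\cup\{(P,y)\}$.

*Case 2: the discrepancy is at a head oracle.* Let $w$ be the word of $x$, and let $\mathcal L$ extend $\mathcal L_0$ by the letters of $\mathcal D$. By regularity, the inclusions between the sets $\Gamma_v$ are the same over both alphabets. By (t1), all sets in a tight pattern are of this form. So tight patterns can be read over either alphabet, with the same witnesses.

The tests at $z$ and on its branches agree with their oracles on the letters of $\mathcal D$, including $\mathbf 0$. By Lemma 7 (i), $w\models h_z$ iff $w$ starts outside $\Gamma_0$ and lies in $L(E)$ for no stored $E$. Each stored $E$ has a witness, so acceptance of $w$ would imply $w\models h_z$. Thus $w$ is rejected and satisfies $h_z$.

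Compute $\Gamma_0$ with the test oracle of $z$. Lemma 8 then gives a tight $E$ with $w\in L(E)$. This pattern is not a prefix of a stored one, whose language would otherwise contain $w$. It ends in a set by (t2), since every $E_\beta$ does.

Store $E$, restricted to $\mathcal L_0$. Each new prefix ending in a set $e_i$ represents $V(E,i)$ and receives the oracle of Lemma 9 (i). By Lemma 9 (ii), distinct nodes on the branches of $z$ represent disjoint sets.

In both cases, $h$ gains a non-auxiliary node. We have checked disjointness among the role children of a node and among the nodes on the branches of a head. As $q$ is a tree, global disjointness follows by induction on depth. So both invariants are preserved.

*Running time.* By (i1), there are at most $n$ non-auxiliary nodes. Hence a phase cannot receive $n$ regular counterexamples in a row from its start.

Every oracle other than the membership oracle wraps its argument in one letter or word of polynomial size and makes one call to an oracle above it. Letters hold only references to words, so Lemma 5 produces a membership query of polynomial size. A phase therefore runs within a fixed polynomial bound for as long as its counterexamples are regular.

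The learner ends a phase after $n$ counterexamples. It also does so if this bound is exceeded, if a step cannot be carried out, or if the next hypothesis would be outside the target class. It then adds the points of all counterexamples of the phase to $S$.

As regular runs stay in the target class (see below), each of these events implies that some counterexample was irregular. So $\sqsubseteq$ loses a pair, and there are at most $4n^2+1$ phases. If $n$ is unknown, try $n=1,2,4,\dots$, allowing $4n^2+1$ phases for each value.

*The other classes.* By (i1), the hypothesis has no node below a $P_A$-edge, so atoms can be restored. For the same reason, it has roles, or temporal operators under roles, only if the target does.

If $\Diamond\notin\Phi$, no pattern contains $\bullet$. If $\Diamond_r\notin\Phi$, then (t1) and (t2) show that each set in a tight pattern directly follows a $\bullet$. Every $\Diamond_r$-edge then leaves an auxiliary node, and we remove it using distributivity and $\Diamond\Diamond_r\varphi\equiv\Diamond\varphi$.

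For $\mathcal Q[\Phi](\mathcal{ELI})$, keep only the root and the temporal nodes, and let $\lambda_v$ be the $\mathcal{ELI}$-query at $v$. Letters are now pointed atemporal instances, with $\mathbf 0=(\emptyset,a)$ and $\mathbf 1=(\mathcal A_\Sigma,a)$. A word becomes an example by identifying the distinguished individuals. Lemmas 7–9 are unchanged.

The $\mathcal{ELI}$-queries are polynomial-time learnable with membership queries (ten Cate and Dalmau 2022). So, on creating $z$, we can learn $\mu_z\equiv\bigwedge_{v\in V_z}\lambda_v$ from its test oracle. Case 1 then never occurs, and the rest of the proof is the same. ∎

The method also covers $\bigcirc$ if branching occurs only through roles. The following class is not polynomially characterisable (Fortin et al. 2022, Theorem 26). The proof is in Appendix B.

**Theorem 10.** *$\mathcal Q_p[\bigcirc,\Diamond]\otimes\mathcal{EL}$ is polynomial-time learnable with membership and equivalence queries.*

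## 6 Non-Learnability in $\mathcal Q[\bigcirc,\Diamond]$

With both $\bigcirc$ and branching, the time at which a diamond is satisfied can record a fact about the future.

**Example 11.** Suppose $A$ holds at time 4, and consider $\Diamond(\bigcirc^2A\land\Diamond B)$. The first positive moment satisfying $\bigcirc^2A$ is 1 if $A$ holds at 3, and 2 otherwise. Accordingly, the query requires $B$ after 1 or after 2.

Successive diamonds can inspect the same future facts. We use them to run a program whose only memory is the accumulated delay.

**Theorem 12.** *$\mathcal Q[\bigcirc,\Diamond]$ is formula-hard, even over a single atom.*

*Proof.* It suffices to treat monotone formulas. Indeed, let $F'$ be the negation normal form of $F$ with each $\neg x_j$ replaced by a fresh variable $\bar x_j$. The monotone formula
$$\Big(F'\land\bigwedge_j(x_j\lor\bar x_j)\Big)\lor\bigvee_j(x_j\land\bar x_j)$$
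equals $F(x)$ when $\bar x$ is the complement of $x$, and its other values do not depend on $F$.

So let $F(x_1,\dots,x_k)$ be monotone. By padding, assume it has exactly $s$ leaves, numbered $1,\dots,s$ from left to right. Let $x_0$ be an additional variable.

*The program.* An *instruction* $(t,j)$ acts on a counter $p$: it increments $p$ if $p=t$ and $x_j=0$, and does nothing otherwise. Put $\mathit{push}(a,b)=(a,0)(a+1,0)\dots(b-1,0)$. When $x_0=0$, this sends all values in $[a,b]$ to $b$ and fixes the others.

For leaf number $a$, labelled $x_j$, the program is $(a,j)$. If $F_1$ and $F_2$ have leaves $[a,b)$ and $[b,c)$, let
$$\Pi_{F_1\lor F_2}=\Pi_{F_1}\Pi_{F_2},\qquad \Pi_{F_1\land F_2}=\Pi_{F_1}\,\mathit{push}(b,c)\,\mathit{push}(a,b)\,\Pi_{F_2}.$$
If $G$ has leaves $[a,c)$, all instructions of $\Pi_G$ have $t\in[a,c)$. We claim that, for $x_0=0$, the program $\Pi_G$ takes $a$ to $c$ iff $G(x)=0$.

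This is clear for leaves. For a disjunction, $c$ is reached iff $\Pi_{F_1}$ reaches $b$ and $\Pi_{F_2}$ continues to $c$. For a conjunction with $F_1(x)=0$, the first push leads to $c$. If $F_1(x)=1$, the first push does nothing, the second leads to $b$, and $\Pi_{F_2}$ decides the outcome. This proves the claim.

Let $\Pi=(0,0)\,\Pi_F\,\mathit{push}(1,s)$, padded at the end with copies of $(0,0)$ to length $K=(s+1)^2$. Started at $0$, it ends with
$$p_K=\begin{cases}0&\text{if }x_0=1,\\ s&\text{if }x_0=0\text{ and }F(x)=1,\\ s+1&\text{if }x_0=0\text{ and }F(x)=0.\end{cases} \tag{3}$$

*The query.* Put $W=K+s+2$ and $M=(2k+2)W$. Call $m_j=(2j+1)W$, for $0\le j\le k$, the *input moments*. Let $\gamma$ be the conjunction of all $\bigcirc^mA$ such that $m<M$ is not an input moment. If the $i$th instruction of $\Pi$ is $(t,j)$, let $\tau_i=\bigcirc^{m_j-i-t}A$. Define
$$q_F=\gamma\land\Diamond(\tau_1\land\Diamond(\tau_2\land\dots\land\Diamond(\tau_K\land\Diamond\bigcirc^MA)\dots)).$$

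Take any $\mathcal D\models\gamma$, and set $x_j=1$ iff $A$ holds at $m_j$. At a time $\ell<W$, the query $\tau_i$ inspects the moment $m_j+\ell-i-t$, whose distance from $m_j$ is less than $W$. Because of $\gamma$, it is false iff $\ell=i+t$ and $x_j=0$.

Let $\ell_0=0$, and let $\ell_i$ be the first time after $\ell_{i-1}$ at which $\tau_i$ holds. Let $p_i$ be the counter after $i$ instructions. By induction, $\ell_i=i+p_i<W$. Indeed, the first candidate $i+p_{i-1}$ fails exactly when the $i$th instruction increments the counter, and then the next candidate succeeds.

Choosing earliest witnesses is optimal, so
$$\mathcal D\models q_F\quad\text{iff}\quad A\text{ holds at some time greater than }M+K+p_K. \tag{4}$$

For (h2), check $\gamma$, read off $x$, ask for $F(x)$, and use (3) and (4). For (h1), make $A$ true exactly at the moments required by $\gamma$, at the $m_j$ with $j\ge1$ and $x_j=1$, and at $M+K+s+1$. This example is positive iff $F(x)=1$. ∎

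## 7 2D Queries with Inverse Roles

Inverse roles let many subqueries inspect the same timeline. A single hidden disjunction then suffices for hardness, in contrast to Theorems 4 and 10.

**Theorem 13.** *$\mathcal Q[\Diamond]\otimes\mathcal{ELI}$, $\mathcal Q[\Diamond_r]\otimes\mathcal{ELI}$ and $\mathcal Q_p[\bigcirc,\Diamond]\otimes\mathcal{ELI}$ are formula-hard.*

*Proof.* We need role-free queries $g,t_0,t_1$ and timelines $w_0,w_1$ such that $g$ entails $t_0\lor t_1$, the timeline $w_b$ satisfies $g$ and $t_b$ but not $t_{1-b}$, and the empty timeline satisfies neither $t_b$. For $o\in\{\Diamond,\Diamond_r\}$, take
$$g=o(A\land oA)\land oB,\qquad t_0=o(A\land oB),\qquad t_1=o(B\land oA),$$
with $w_0=\emptyset\{A\}\{A\}\{B\}$ and $w_1=\emptyset\{B\}\{A\}\{A\}$. For the third class, take $g=\Diamond A$, $t_0=\bigcirc A$ and $t_1=\bigcirc\Diamond A$, with $w_0=\emptyset\{A\}$ and $w_1=\emptyset\emptyset\{A\}$.

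A formula of *level* $0$ is a literal $(x_j=b)$. A formula of level $i+1$ is $(F_1\land F_2)\lor(F_3\land F_4)$, with $F_1,\dots,F_4$ of level $i$. Every formula of size $s$ has an equivalent one of depth $O(\log s)$ (Spira 1971). Duplicating subformulas, we may assume that $F$ has level $d=O(\log s)$, where $d$ depends only on $s$.

We use roles $P,Q$ and two further atoms $L,R$. For $1\le j\le k$, $b\in\{0,1\}$ and a set $J$ of such pairs, put
$$\tau_{j,b}=(\exists P^-)^{2d+1}(\exists Q)^j.t_b,\qquad \mathit{leaf}(J)=\exists P.\bigwedge_{(j,b)\notin J}\tau_{j,b},$$
and write $\langle\varphi,\psi\rangle$ for $\exists P.(\exists P.(L\land\varphi)\land\exists P.(R\land\psi))$. Define
$$\begin{aligned}
\alpha_0&=\mathit{leaf}(\emptyset), & \alpha_{i+1}&=\langle\alpha_i,\alpha_i\rangle,\\
\gamma_0&=\textstyle\bigwedge_j\mathit{leaf}(\{(j,0),(j,1)\}), & \gamma_{i+1}&=\langle\gamma_i,\alpha_i\rangle\land\langle\alpha_i,\gamma_i\rangle,\\
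\varphi_{(x_j=b)}&=\mathit{leaf}(\{(j,b)\}), & \varphi_{(F_1\land F_2)\lor(F_3\land F_4)}&=\langle\varphi_{F_1},\varphi_{F_2}\rangle\land\langle\varphi_{F_3},\varphi_{F_4}\rangle.
\end{aligned}$$
Let $\chi=\bigwedge_j(\exists Q)^j.g$ and $q_F=\chi\land\gamma_d\land\varphi_F$. This query has polynomial size, and only $\varphi_F$ depends on $F$.

Consider any example $(\mathcal D,a,0)$ satisfying $\chi$. We can compute an $x$ such that $a$ satisfies $(\exists Q)^j.t_{x_j}$ for every $j$. All $\tau_{j,x_j}$ then hold at the end of every $P$-path of length $2d+1$ from $a$.

We claim that the following implications hold, for each $G$ of level $i$, at the end of every $P$-path of length $2(d-i)$ from $a$:

1. $\alpha_i\to\varphi_G$;
2. $\varphi_G\to\alpha_i$, if $G(x)=1$;
3. $\gamma_i\to\varphi_G$, if $G(x)=0$.

Let $G$ be $(x_j=b)$. Item 1 is immediate. In item 2, the missing conjunct is $\tau_{j,x_j}$, which holds automatically. In item 3, the $j$th conjunct of $\gamma_0$ differs from $\varphi_G$ only by this same automatic conjunct.

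In the induction step, item 1 follows by monotonicity. For item 2, use the conjunct of $\varphi_G$ that corresponds to a true disjunct of $G$. For item 3, each disjunct of $G$ has a false left or right member, so its translation follows from $\langle\gamma_i,\alpha_i\rangle$ or from $\langle\alpha_i,\gamma_i\rangle$. This proves the claim.

On this example, $q_F$ therefore agrees with $\gamma_d\land\alpha_d$ if $F(x)=1$, and with $\gamma_d$ if $F(x)=0$. Examples falsifying $\chi$ are negative. This gives (h2).

For (h1), let $x$ be given. Build $\mathcal D_x$ by placing the role edges and the labels $L,R$ of the tree of $\chi\land\gamma_d$ at time $0$, with root $a$. Realise each occurrence of $t_b$ by the timeline $w_b$, and the $j$th occurrence of $g$ by $w_{x_j}$. Then $a$ satisfies $\chi\land\gamma_d$, and the claim applies with this $x$. We show that $a$ falsifies $\alpha_d$.

Let $c$ be the $P$-successor created for an occurrence of $\mathit{leaf}(\{(j,0),(j,1)\})$. A backward $P$-path of length $2d+1$ from $c$ ends either at $a$ or at the start of a $Q$-chain created for some $\tau_{j',b}$ with $j'\ne j$. From there, exactly $j$ steps along $Q$ can lead only to the timeline $w_{x_j}$ or to an empty one. So $c$ falsifies $\tau_{j,1-x_j}$, and the root of each copy of $\gamma_0$ falsifies $\alpha_0$.

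The root of a copy of $\gamma_{i+1}$ has two $P$-successors. The only $L$-child of the first and the only $R$-child of the second are roots of copies of $\gamma_i$. By induction they falsify $\alpha_i$, so this root falsifies $\alpha_{i+1}$.

Thus $(\mathcal D_x,a,0)\models q_F$ iff $F(x)=0$. Applying the construction to $\neg F$ gives (h1). ∎

Two positive results survive with inverse roles. The second answers the question following Theorem 25 of Fortin et al. (2022). The proofs are in Appendix C.

**Theorem 14.** *(i) For $\Phi\subseteq\{\bigcirc\}$, every $\Phi$-class is polynomial-time learnable with membership queries and polynomially characterisable.*

*(ii) $\mathcal Q[\bigcirc,\Diamond]\otimes\mathcal{ELI}$ and all of its subclasses are uniquely characterisable.*

## 8 Conclusions

We have classified the unrestricted temporal instance query languages over $\bigcirc$, $\Diamond$, $\Diamond_r$ and $\mathsf U$. Characterisability and efficient learnability with equivalence queries turn out to be independent. The class $\mathcal Q[\Diamond_r]\otimes\mathcal{EL}$ has no finite characterisations but is polynomial-time learnable, whereas $\mathcal Q[\bigcirc,\Diamond]$ has them and is formula-hard.

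The classification does not cover all path-shaped subclasses. In particular, we do not know whether $\mathcal Q_p[\bigcirc,\Diamond_r]\otimes\mathcal{EL}$ or the path $\mathsf U$-queries are polynomial-time learnable with membership and equivalence queries.

## A Proofs for Section 4

**Details for Example 1.** Let $\pi=A_{i_1}\dots A_{i_n}$. By Lemma 7 (i), a timeline falsifies $[\pi]$ iff it splits into an $A_{i_1}$-free factor, an $A_{i_2}$-free factor, and so on. If $o=\Diamond$, each of these is preceded by a factor of length at most one. In particular, $\emptyset s_{i_1}\dots s_{i_n}$ satisfies $q_n$ and falsifies $[\pi]$.

Suppose a positive example falsifies both $[\pi]$ and $[\pi']$. The two factorisations have fewer than $4n$ boundaries in total. In a match of $[s_i]$, each boundary is crossed by at most one repetition. So some repetition lies within a single factor of each factorisation.

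This repetition contains all atoms other than $A_i$, and it occupies at least two moments if $o=\Diamond$. Both factors must therefore be the designated $A_i$-free ones. As they intersect for every $i$, we have $\pi=\pi'$. ∎

## B Proofs for Section 5

**Proof of Theorem 10.** Each head $v=v_0$ has one temporal path $v_0,\dots,v_m$, possibly with $m=0$. Cut it into *stretches* at the nodes with non-trivial tests. Since $\bigcirc\Diamond\varphi\equiv\Diamond\bigcirc\varphi\equiv\Diamond\Diamond\varphi$, we may assume that all edges of a stretch have the same label. Then:

- $m$ is the least number with $\mathbf 1^{m+1}\models q_v$;
- $\mathbf 1^iY\mathbf 1^{m-i}\models q_v$ iff $Y\models\lambda_{v_i}$;
- $\mathbf 1^i\mathbf 0^n\mathbf 1^{m+1-i}\models q_v$ iff the $i$th edge is $\Diamond$, for $1\le i\le m$.

The first two facts hold because every edge advances time and $\lambda_{v_m}$ is non-trivial if $m>0$. For the third, any match must place the two ends of the stretch containing the $i$th edge on opposite sides of the gap. This is possible exactly for a $\Diamond$-stretch.

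Run the algorithm of Theorem 4, adding to (2) all words $\mathbf 1^iY\mathbf 1^j$ and $\mathbf 1^i\mathbf 0^n\mathbf 1^j$ with $Y\in\mathcal L_0$ and $i,j\le n$. The heads in $V_z$ then have paths of the same length and with the same operators, and their $i$th tests agree on $S$.

On creating a head, including the root, create its whole path using the three facts. Its $i$th node represents the $i$th nodes of these paths, and the second fact supplies its test oracle. For a regular counterexample, a head oracle has no discrepancy unless one of these test oracles does. So only Case 1 occurs, and the remaining analysis is unchanged. ∎

## C Proofs for Section 7

**Proof of Theorem 14 (i).** Merge the $\bigcirc$-children of each node of the target $q$, and let $q^T$ result from replacing $\bigcirc$ by $\exists T$ for a fresh role $T$. By Theorem 6 of Funk, Jung, and Lutz (2022), $\mathcal{ELI}$-queries are polynomial-time learnable with membership queries over atemporal instances in which $T$ is a partial function, up to equivalence on such instances. We simulate this learner on $q^T$.

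First find the temporal depth $d$ of $q$, which is the least number such that $\mathcal A_\Sigma^{d+1}$ is positive. Given a membership query $(\mathcal A,a)$, take individuals $(b,t)$ for $b$ in $\mathcal A$ and $t\le d$. At a time $\ell\in[t,d]$, let $(b,t)$ represent $T^{\ell-t}(b)$ if this is defined. At each time, give the individuals exactly the $\Sigma$-facts that hold for the elements they represent.

Every element is represented at every time up to $d$. By induction, an individual representing $b$ at time $\ell$ satisfies a subquery $\varphi$ of temporal depth at most $d-\ell$ iff $b$ satisfies $\varphi^T$. If $T(b)$ is undefined, this uses our convention on leaves. So the label of $(a,0)$ answers the membership query.

In the learner's output, merge the $T$-successors of each node. The result and $q^T$ are equivalent trees in which $T$ is functional, so they are homomorphically equivalent. The core of the result, computable in polynomial time for trees, is thus isomorphic to a rooted subtree of $q^T$. It translates back to a query in the target class.

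The labelled membership queries of the run characterise $q$ among the $\Sigma$-queries, and the positive example $\mathcal A_\Sigma^{d+1}$ excludes all others. ∎

**Proof of Theorem 14 (ii).** Let $q$ have signature $\Sigma$ and temporal depth $d$. The positive example $\mathcal A_\Sigma^{d+1}$ leaves only $\Sigma$-queries $q'$ of temporal depth at most $d$. It suffices to separate each such $q'\not\equiv q$ from $q$ by an example whose size is bounded independently of $q'$.

*Suppose $q$ does not entail $q'$.* In a separating example, keep only the individuals and facts used by one match of $q$. Shorten each maximal run of unused moments to length at most $d+1$. The resulting example has bounded size and satisfies $q$.

It still falsifies $q'$, because a match of $q'$ survives the lengthening of a run of $d+1$ empty moments starting at $s>0$. To see this, cut $q'$ at its $\Diamond$-edges. Pieces whose top node is matched before $s$ end by time $s+d$ and can stay in place. Shift all other pieces by the added length. Descendants of shifted pieces are shifted too, so the $\Diamond$-edges are respected.

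*Suppose $q'$ does not entail $q$.* We extend to time the type construction that Fortin et al. (2022, Theorem 30) use for split partners. The *type* of a point is the set of subqueries of $q$ true there. A *type word* is the infinite sequence of types along the future of some point.

Regard types as atoms. Up to equivalence, there are finitely many $\mathcal Q[\bigcirc,\Diamond]$-queries of depth at most $d$ over them. So there are a finite set $W$ of type words and a number $M$ such that each of these queries, if true in some type word, is true in the first $M$ positions of a word in $W$.

Define $\mathcal U$ with individuals $(w,t)$ for $w\in W$ and $t\le dM$, where $(w,t)$ has the *label* $w(i)$ at time $t+i$. At each time up to $dM$, make the atoms in the labels true. At these times, also add a $P$-edge from one labelled individual to another whenever their labels are the types of the source and target of a $P$-edge in some instance.

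By induction, every subquery of $q$ true at a labelled point belongs to its label. For $\exists P$ and $\exists P^-$, this follows from the choice of edges. For $\bigcirc$ and $\Diamond$, it holds because the labels form type words.

Take a match of $q'$ in an example falsifying $q$. Cut $q'$ at its role edges and label each node by the type of its image. Each piece is then true in a type word, and so has a match in the first $M$ positions of some $w\in W$.

Working downwards, place the piece on $(w,t)$, where $t$ is the time assigned to the parent of its top node, or $0$ for the root. A node below $j$ temporal edges receives a time of at most $jM$. Hence all required atoms and role edges are present, and we obtain a match of $q'$ in $\mathcal U$. The label at its root omits $q$, so $q$ is false there. As $\mathcal U$ does not depend on $q'$, this completes the proof. ∎
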